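\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\kmax}{k_{\max}}
\newcommand{\kmed}{k_{\mathrm{med}}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Well-posedness of non-integrable mKdV equations]{Global well-posedness of non-integrable modified Korteweg--de Vries equations on the circle below $H^{1/2}(\T)$}
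\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic modified Korteweg--de Vries equation, focusing or defocusing, is shown to remain globally well-posed in $H^s(\T)$ for all $0<s<1/2$ when an arbitrary dispersive term of order at most two is added. This includes the modified Benjamin equation. Below $H^{1/3}$, uniqueness and continuous dependence were known only for the integrable equation. The main step is to show that the $n$th action of an integrable model is conserved up to an error $|n|^{-1+}$, which is Lipschitz in the solution.
\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t u+\partial_x^3u=i\ell(D)u+6\sigma u^2\partial_xu,\qquad u(0)=u_0,
\end{equation}
for real-valued functions on $\T=\R/2\pi\Z$. Here $D=-i\partial_x$, the sign is $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing), and $\ell:\R\to\R$ is smooth and odd with
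\begin{equation}\label{eq:symbol}
|\ell^{(j)}(\xi)|\le C_j\jb{\xi}^{2-j}\qquad(j\ge0).
\end{equation}
Only the values of $\ell$ at the integers matter. Thus $\ell$ may be any multiple of $\xi|\xi|$, which gives the modified Benjamin equation, of the intermediate long wave symbol $\xi^2\coth(h\xi)$, or of the Ostrovsky symbol $1/\xi$. For $\ell=0$ we have the modified Korteweg--de Vries (mKdV) equation. In general one does not expect \eqref{eq:main} to be integrable, and the known conserved quantities are the mean, the mass $\int u^2$ and the energy
\[
\frac12\int_\T u_x^2+u\,D^{-1}\ell(D)u+\sigma u^4 .
\]

For mKdV, Bourgain \cite{Bo} proved local well-posedness for $s\ge1/2$. Without using integrability, this was lowered to $s>3/8$ by Takaoka and Tsutsumi \cite{TT}, to $s>1/3$ by Nakanishi, Takaoka and Tsutsumi \cite{NTT}, and to $s\ge1/3$ by Molinet, Pilod and Vento \cite{MPV}. Using integrability, Kappeler and Topalov \cite{KT} proved global well-posedness in $L^2$ for $\sigma=1$, and Forlano \cite{Fo} covered both signs. Molinet \cite{Mo} showed that the equation is ill-posed below $L^2$. For general $\ell$, the best well-posedness result we know of is that of Molinet and Tanaka \cite{MT}, for $s>1/2$. With fifth-order dispersion, $L^2$ is within reach of normal forms \cite{Kw}.

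Schippa \cite{S1} proved local existence and a priori bounds for mKdV for every $s>0$, by a method that also applies to non-integrable models. His solutions are limits of subsequences of smooth solutions. The method does not tell whether the limit is unique or depends continuously on the data.

The obstruction is a resonant term. Replacing $u(t,x)$ by $u(t,x-6\sigma t\|u_0\|_{L^2}^2)$ gives the renormalized equation
\begin{equation}\label{eq:ren}
\partial_tu=if(D)u+2\sigma\partial_x\cC(u),\qquad f(\xi)=\xi^3+\ell(\xi),\quad \cC(u)=u^3-3\|u\|_{L^2}^2u .
\end{equation}
Its resonant part is $-6i\sigma n|\hat u(n)|^2\hat u(n)$. An error $\epsilon$ in $|\hat u(n)|^2$ therefore causes an error of size $n\epsilon t$ in the phase. To compare two solutions, one has to follow their difference in each single mode to accuracy $1/n$. Below $H^{1/3}$ this has been done only with exact conservation laws. We show that they are not needed.

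\begin{theorem}\label{thm:main}
Let $\sigma=\pm1$, let $\ell$ satisfy \eqref{eq:symbol}, and let $0<s<1/2$ and $T>0$. The data-to-solution map of \eqref{eq:main} extends uniquely from smooth real data to a continuous map
\[
S:H^s(\T;\R)\to C([-T,T];H^s(\T;\R)).
\]
The function $S(u_0)$ lies in $L^6([-T,T]\times\T)$ and solves \eqref{eq:main} in the sense of distributions. For data with $H^s$-norm at most $R_0$ and $|t|\le T$,
\begin{align}
\|S(u_0)(t)\|_{H^s}&\le C(R_0)(1+|t|),\label{eq:growth}\\
\|S(u_0)(t)-S(v_0)(t)\|_{L^2}&\le C(R_0,T)\,\|u_0-v_0\|_{L^2}^{s/(1+s)}.\label{eq:holder}
\end{align}
\end{theorem}

So all smooth approximations of a datum lead to the same global solution. No smallness is imposed on $\ell$ or on the data. By \cite{Mo}, the theorem fails for $s<0$ already when $\ell=0$. We do not reach the endpoint $s=0$, and we do not claim uniqueness among all distributional solutions.

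The proof compares \eqref{eq:ren} with a flow of the Zakharov--Shabat hierarchy that has essentially the same dispersion relation $f$. Let $I_n$ be the actions of this hierarchy. We write \eqref{eq:ren} as a rotation of the high modes with frequencies $\omega_n$, plus a remainder $\cR$. For two solutions at distance at most $d$ in $L^2$, we then prove
\[
\left\{\begin{aligned}
\|\cR(u)-\cR(v)\|_{L^1_JL^2}&\lesssim|J|^{1/3}d,\\
|\omega_n(u)-\omega_n(v)|&\lesssim d+|n|\textstyle\sum_j\jb{n-j}^{-1}|I_j(u)-I_j(v)|,\\
|I_n(u(t))-I_n(v(t))|&\le|I_n(u_0)-I_n(v_0)|+C|n|^{-1+}d .
\end{aligned}\right.
\]
The last estimate is the main point. The remainder has order zero, so a direct estimate would give no decay in $n$. We gain a derivative because, near the frequency $n$, the resonant part of $\cR$ only changes the coupling constant. It is removed by multiplying $u$ by a constant $1+O(1/n)$.

Several ideas have precedents. Removing the leading perturbation of an integrable equation by a near-identity map goes back to Kodama \cite{Ko}. Gassot and Laurens \cite{GL} treated the intermediate long wave equation in the Birkhoff coordinates of the Benjamin--Ono equation. We approximate flows by those generated by the Floquet exponent, as do Killip and Vi\c{s}an \cite{KV}. Expressing frequencies by contour integrals of the quasi-momentum follows Kappeler and Molnar \cite{KM}. The splitting into short time intervals is that of Koch and Tzvetkov \cite{KTz}, and the modified energy in Section \ref{sec:energy} is of the kind used in \cite{S1}.

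Section \ref{sec:notation} collects notation and properties of the actions. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from four propositions, which are proved in Sections \ref{sec:tri}--\ref{sec:actions}. Section \ref{sec:related} concerns related models.

\section{Notation and basic properties}\label{sec:notation}
The circle has measure one, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. For a time interval $J$ we write $L^p_J=L^p(J\times\T)$ and $L^p_JX=L^p(J;X)$. The letters $N,K,L$ denote dyadic numbers. We fix a smooth, even, nonnegative Littlewood--Paley partition $1=\sum_{N\ge1}\chi_N$ and set $P_N=\chi_N(D)$. Constants may depend on $s$ and $\ell$, and on $R$ and $T$ once these are fixed.

\subsection{Trilinear symbols}
For frequencies $\xi_1,\xi_2,\xi_3$ put $\xi=\xi_1+\xi_2+\xi_3$ and $k_i=\xi-\xi_i$. Let $\kmax\ge\kmed\ge k_{\min}$ be the ordered moduli of the $k_i$. Then $\kmax\sim\max|\xi_i|$. The trilinear multiplier with symbol $m$ is denoted by $\cT[m]$, and $\cT[m](u)=\cT[m](u,u,u)$. With $\iota=1-\sum_i1_{k_i=0}$ we have $\cC(u)=\cT[\iota](u)$.

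For an odd function $h$ define the symmetric symbols
\[
\Omega_h=h(\xi)-\sum_ih(\xi_i),\qquad M_h=\frac1{48}\int_{[-1,1]^3}h'''\Big(\frac{t\cdot k}2\Big)dt,\qquad m_h=2\xi M_h .
\]
Carrying out three integrations, or one, gives
\begin{equation}\label{eq:M}
\Omega_h=3k_1k_2k_3M_h,\qquad 3k_2M_h=\frac14\int_{[-1,1]^2}h''\Big(\frac{k_2+t_1k_1+t_3k_3}2\Big)dt .
\end{equation}
Since $2\xi=k_1+k_2+k_3$, the symbol $m_h$ is the symmetrization of the last integral. Note that $M_f=1+M_\ell$. Let $\cS$ be the class of odd real $C^4$ functions satisfying \eqref{eq:symbol} for $j\le4$.

\begin{lemma}\label{lem:symbols}
\textup{(a)} If $h''$ is the Fourier transform of $\phi\in L^1(\R)$, then
\[
\|\cT[m_h](u_1,u_2,u_3)\|_2\lesssim\|\phi\|_{L^1}\textstyle\prod_i\|u_i\|_6 .
\]
If $h\in\cS$ and the $u_i$ have frequencies $O(N)$, this holds with constant $\log 2N$.

\textup{(b)} If $h\in\cS$, then $|m_h|\lesssim1$, $|M_h|\lesssim\jb{\kmax}^{-1}$ and $|m_h-h''(\xi)/3|\lesssim\kmed/\jb{\kmax}$.

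\textup{(c)} If $h\in\cS$ and $|\xi_1|,|\xi_2|\lesssim L\ll|\xi_3|$, then $m_h=2h'(\xi_3)/(3\xi_3)+O(L/|\xi_3|)$.
\end{lemma}
\begin{proof}
(a) Insert the Fourier representation in \eqref{eq:M}. This writes the operator as an average of products of translates, and H\"older's inequality applies. For $h\in\cS$, only the pieces $\chi_Kh''$ with $K\lesssim N$ matter, and each has a kernel of norm $O(1)$ in $L^1$.

(b) The first two bounds follow from \eqref{eq:M}. For the third we may assume $|k_2|=\kmax\gg\kmed$. Then $2\xi=k_2+O(\kmed)$, and the argument of $h''$ in \eqref{eq:M} is $\xi+O(\kmed)$.

(c) We have $m_h=\frac{2\xi}{3k_1k_2}\cdot\frac{\Omega_h}{k_3}$ and $\Omega_h/k_3=h'(\xi_3)+O(L)$.
\end{proof}

\subsection{The actions}
Let $q,r\in L^2$ and $\operatorname{dist}(\lambda,\Z)\ge1/8$. Put $R_\pm=(\lambda\mp D)^{-1}$ and
\[
\eta(\lambda)=\sum_\xi\frac{|\hat q(\xi)|+|\hat r(-\xi)|}{|\lambda-\xi|}.
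\]
If $(1+\|q\|_2+\|r\|_2)\eta(\lambda)$ is small, a contraction in $L^\infty$ gives solutions of size $O(\eta)$ to
\begin{equation}\label{eq:ric}
\beta=R_+(q+r\beta^2),\qquad\tilde\beta=R_-(r+q\tilde\beta^2).
\end{equation}
They are holomorphic in $(\lambda,q,r)$. Set
\[
A=\int r\beta,\quad p=\lambda-2A,\quad g=\frac{\beta}{1-\beta\tilde\beta},\quad\tilde g=\frac{\tilde\beta}{1-\beta\tilde\beta},\quad\gamma=\frac{1+\beta\tilde\beta}{1-\beta\tilde\beta}.
\]
Then
\begin{equation}\label{eq:g}
(\lambda-D)g=q\gamma,\qquad(\lambda+D)\tilde g=r\gamma,\qquad\nabla_rA=g,\qquad\nabla_qA=\tilde g .
\end{equation}
The first two identities follow by differentiation. The second reads $(\lambda+D-2r\beta)\tilde g=r$. Pairing it with the variation $\dot\beta$, which solves $(\lambda-D-2r\beta)\dot\beta=\dot q+\beta^2\dot r$, gives the last two.

The function $\beta$ is the ratio $\psi_1/\psi_2$ for a Floquet solution of
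\[
\begin{pmatrix}D&q\\ r&-D\end{pmatrix}\psi=\frac\lambda2\psi
\]
with multiplier $e^{-i\pi p}$. So the discriminant of this system, which is entire in $\lambda$, is $\Delta=2\cos\pi p$.

The Hamiltonian vector field of $F(q,r)$ is $(i\nabla_rF,-i\nabla_qF)$, and we write $X_F=i\nabla_rF$. We identify a function $q$ with the pair $(q,\sigma\bar q)$. For such pairs $\Delta$ is real on $\R$, so $A(\bar\lambda)=\overline{A(\lambda)}$. Real Hamiltonians preserve this subspace.

Fix $R\ge1$, and let $\cB_R$ be the closed ball of radius $R$ in complex-valued $H^s$. For $\|q\|_2\le2R$ and $\kappa\ge\kappa_1(R)$, we have $\|\beta\|_\infty\lesssim\kappa^{-1/2}$ at $\lambda=i\kappa$. Hence
\[
\|q\|_2^2+\sigma\kappa\Im A(i\kappa)=\sum_\xi\frac{\xi^2}{\kappa^2+\xi^2}|\hat q(\xi)|^2+O(\kappa^{-1}).
\]
As in \cite{KVZ}, multiply by $\kappa^{2s}$ and sum over dyadic $\kappa$. Since $s<1/2$, we obtain $R_1=R_1(R)\ge2R$ with the following property:
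\begin{equation}\label{eq:iso}
\text{a flow preserving $\|q\|_2$ and all $A(i\kappa)$ maps $\cB_{2R}$ into $\cB_{R_1}$.}
\end{equation}

On $\cB_{2R_1}\times\cB_{2R_1}$ we have $\eta(\lambda)\lesssim|\lambda|^{-s}$. Choose a large integer $N_0$ and a small $c_0$, and let $\cU$ be the $c_0$-neighbourhood of this set in $L^2\times L^2$. Then $A$ is defined and small on $\cU$ for $|\lambda|\ge N_0$, $\operatorname{dist}(\lambda,\Z)\ge1/8$. Let $\Gamma_0$ be the circle $|\lambda|=N_0+1/2$. For $|n|>N_0$ let $\Gamma_n$ be the circle $|\lambda-n|=1/4$, and define
\begin{equation}\label{eq:I}
I_n=\frac1{2\pi i}\oint_{\Gamma_n}A\,d\lambda,\qquad X_\theta=\sum_{|n|>N_0}\theta_nX_{I_n}\quad(\theta\in\ell^\infty).
\end{equation}
Actions are always indexed by $|n|>N_0$, and $I_n(q)$ is real. We put $\eta_n=\eta(n+1/4)$ and
\[
\|\phi\|_{W_n}=\|\jb{D-n}^{-1}\phi\|_2 .
\]
Young's inequality gives
\begin{equation}\label{eq:eta}
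\|\eta_n\|_{\ell^4}\lesssim\|q\|_2+\|r\|_2,\qquad\||n|^{s/2}\eta_n\|_{\ell^2}\lesssim\|q\|_{H^s}+\|r\|_{H^s}.
\end{equation}
For the second bound, use $|n|^{s/2}\jb\xi^{-s}\lesssim\jb{\xi-n}^{-s/2}$ if $|\xi|\ge|n|/2$, and Cauchy--Schwarz for the other $\xi$.

\begin{lemma}\label{lem:I}
On $\cU$ we have $|I_n|\lesssim\eta_n^2$ and
\begin{gather}
X_{I_n}=i\hat q(n)e^{inx}+V_n,\qquad\|\jb{D-n}V_n\|_2\lesssim\eta_n^2,\label{eq:XI}\\
\|X_\theta\|_2\lesssim\|\theta_n\hat q(n)\|_{\ell^2}+\|\theta_n\eta_n^2\|_{\ell^2}.\label{eq:Xtheta}
\end{gather}
For $q,q'\in\cB_{R_1}$ we have $\|I(q)-I(q')\|_{\ell^1}\lesssim\|q-q'\|_2$ and
\begin{equation}\label{eq:dI}
|dI_n(q)[\phi]|\lesssim\|\phi\|_{W_n},\qquad|dI_n(q)[\phi]-dI_n(q')[\phi]|\lesssim\|q-q'\|_2\|\phi\|_{W_n}.
\end{equation}
\end{lemma}
\begin{proof}
On $\Gamma_n$ we have $A=\int rR_+q+O(\eta_n^2)$, $g=R_+q+R_+(q(\gamma-1))$ and $\|\gamma-1\|_\infty\lesssim\eta_n^2$. Taking residues gives the bound for $I_n$ and \eqref{eq:XI}. The same holds for $\nabla_qI_n$, with frequency $-n$. Cauchy--Schwarz in $n$ gives $\|\sum\theta_nV_n\|_2^2\lesssim\sum|\theta_n|^2\|\jb{D-n}V_n\|_2^2$, hence \eqref{eq:Xtheta}. The first bound in \eqref{eq:dI} follows from \eqref{eq:XI}, and the second by Cauchy's estimate on $\cU$. Finally, $|dI_n[\phi]|\lesssim|\hat q(n)\hat\phi(n)|+\eta_n^2\|\phi\|_2$, which is summable by \eqref{eq:eta}.
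\end{proof}

We use two facts from Gr\'ebert and Kappeler \cite{GK}. First, $\Delta(\lambda)$ and $\Delta(\lambda')$ Poisson commute on $L^2\times L^2$. Hence all $A(\lambda)$ commute. Second, on $\{r=\bar q\}$ there is a canonical real analytic diffeomorphism $q\mapsto z\in\ell^2$ such that the $|z_n|^2$ are the actions. After a rescaling and an integration by parts, their action integrals are \eqref{eq:I}. The normalization is fixed by the linear term in \eqref{eq:XI}. We need the second fact only near $q=0$.

\begin{lemma}\label{lem:torus}
For real $\theta\in\ell^\infty$, the flow of $X_\theta$ starting in $\cB_{2R}$ is global and stays in $\cB_{R_1}$. The time-one maps satisfy $\Psi_{\theta+\theta'}=\Psi_\theta\Psi_{\theta'}$. Uniformly in $\theta$ and $q,q'\in\cB_R$,
\[
\|\Psi_\theta q-\Psi_\theta q'\|_2\sim\|q-q'\|_2,\quad\|d\Psi_\theta(q)\|\lesssim1,\quad\|d\Psi_\theta(q)-d\Psi_\theta(q')\|\lesssim\|q-q'\|_2,
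\]
where the operator norms are those on $L^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:eta} and \eqref{eq:Xtheta}, the vector field is holomorphic on $\cU$ and bounded by $C\|\theta\|_{\ell^\infty}$. It preserves every $A(\lambda)$, and it preserves the mass because $I_n$ is invariant under $q\mapsto e^{i\alpha}q$. So \eqref{eq:iso} gives the first claim, also for compositions of such flows. Cauchy's estimates and Gronwall's lemma give the stated bounds if $\|\theta\|_{\ell^\infty}\le\pi$.

It remains to prove the group law, and that $\Psi_\theta$ is the identity if all $\theta_n\in2\pi\Z$. For small $(q,\bar q)$ both hold, because $\Psi_\theta$ acts by $z_n\mapsto e^{i\theta_n}z_n$. By holomorphy they hold for all small pairs $(q,r)$. For $q\in\cB_{2R}$, both sides of each identity, evaluated at $\alpha q$, are real analytic in $\alpha\in[0,1]$. They agree for small $\alpha$, hence at $\alpha=1$.
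\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We work with \eqref{eq:ren}. By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to consider $t\ge0$. Let $E_N(u)=\sum_\xi\chi_N(\xi)|\hat u(\xi)|^2$.

\begin{proposition}\label{prop:apriori}
Smooth real data give global smooth solutions of \eqref{eq:ren}. If $\|u_0\|_{H^s}\le R_0$, then \eqref{eq:growth} holds. Moreover, with constants depending on $R_0$ and $T$, we have $\|u\|_{L^6_{[0,T]}}\lesssim1$ and
\begin{equation}\label{eq:tail}
|E_N(u(t))-E_N(u_0)|\lesssim N^{-1}\qquad(0\le t\le T).
\end{equation}
\end{proposition}

Fix $T$ and $R_0$, and choose $R$ such that these solutions stay in $\cB_R$ on $[0,T]$. The next proposition provides the integrable model.

\begin{proposition}\label{prop:model}
There are a symbol $\ell_0\in\cS$, a map $\cG$ and, for large $K$, real Hamiltonians $H_K$ commuting with all $I_n$, such that the following holds. Put $\cM(u)=\cT[\iota m_{\ell_0}](u)$.

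\textup{(a)} For smooth real $u\in\cB_{2R}$, as $K\to\infty$,
\[
X_{H_K}(u)\to X(u):=if(D)u+2\sigma\partial_x\cC(u)+i\sigma\cM(u)+\cG(u)
\]
in $L^2$, uniformly on bounded subsets of $H^{10}$.

\textup{(b)} We have $\cG(0)=0$ and, for such $u$ and $v$,
\[
\|\cG(u)-\cG(v)\|_{H^1}\lesssim(1+\|u\|_6+\|v\|_6)^4\|u-v\|_2 .
\]

\textup{(c)} On $\cB_R$ we have $X_{H_K}(q)=X_{\omega(q)}(q)+Y(q)$, where $\omega(q)\in\ell^\infty$ is real and continuous in $q$. Uniformly in $K$, the map $Y$ is bounded and Lipschitz in the $L^2$-norm, and
\[
|\omega_n(q)-\omega_n(q')|\lesssim\|q-q'\|_2+|n|\sum_j\frac{|I_j(q)-I_j(q')|}{\jb{n-j}} .
\]
\end{proposition}

Now let $u,v$ be smooth solutions with data in $\cB_{R_0}$. Put $w=u-v$ and $d(t)=\sup_{[0,t]}\|w\|_2$.

\begin{proposition}\label{prop:tri}
For every interval $J\subset[0,T]$,
\[
\|\cC(u)-\cC(v)\|_{L^2_J}+\|\cM(u)-\cM(v)\|_{L^2_J}\lesssim\|w\|_{L^\infty_JL^2}.
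\]
\end{proposition}

\begin{proposition}\label{prop:actions}
For $|n|>N_0$ and $0\le t\le T$,
\[
|I_n(u(t))-I_n(v(t))|\le|I_n(u_0)-I_n(v_0)|+C|n|^{-1+s/4}d(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:holder} for $u$ and $v$. By Proposition \ref{prop:model},
\[
\partial_tu=X_{\omega(u)}(u)+\cR(u)+o(1),\qquad\cR=Y-i\sigma\cM-\cG,
\]
and likewise for $v$. The error tends to zero in $C([0,T];L^2)$ as $K\to\infty$. Let $J=[t_0,t_1]\subset[0,T]$ with $|J|\le1$. Proposition \ref{prop:tri}, the $L^6$ bound and H\"older's inequality in time give
\begin{equation}\label{eq:R}
\|\cR(u)\|_{L^1_JL^2}\lesssim|J|^{1/3},\qquad\|\cR(u)-\cR(v)\|_{L^1_JL^2}\lesssim|J|^{1/3}d(t_1).
\end{equation}

Put $c_n=\omega_n(v)-\omega_n(u)$. In the sum in Proposition \ref{prop:model}(c), use the $\ell^1$ bound of Lemma \ref{lem:I} for $|j-n|\ge|n|/2$, and Proposition \ref{prop:actions} for the other $j$. This gives
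\begin{equation}\label{eq:c}
|c_n(t)|\lesssim|n|\,d(0)+|n|^{s/2}d(t).
\end{equation}

We rotate both solutions by the same angles. Let $\theta(t)=\int_{t_0}^t\omega(u)\,dt'$, $U=\Psi_{-\theta}u$ and $V=\Psi_{-\theta}v$. The group law implies $d\Psi_{-\theta}(q)X_\vartheta(q)=X_\vartheta(\Psi_{-\theta}q)$ for all $\vartheta$. Therefore
\begin{equation}\label{eq:UV}
\partial_t(V-U)=X_c(V)+d\Psi_{-\theta}(v)\cR(v)-d\Psi_{-\theta}(u)\cR(u)+o(1).
\end{equation}
By Lemma \ref{lem:torus} and \eqref{eq:R}, the two terms containing $\cR$ together are $O(|J|^{1/3}d(t_1))$ in $L^1_JL^2$.

Recall that $U,V\in\cB_{R_1}$, and let $L\ge1$. By \eqref{eq:eta}, \eqref{eq:Xtheta} and \eqref{eq:c}, the indices $|n|\le2L$ contribute $O(Ld(0)+d(t_1))$ to $\|X_c(V)\|_2$. For $|n|>2L$, \eqref{eq:XI} gives $\|1_{|D|\le L}X_{I_n}(V)\|_2\lesssim\eta_n^2/|n|$, and $\sum\eta_n^2\lesssim1$. Hence
\[
\|1_{|D|\le L}X_c(V)\|_2\lesssim Ld(0)+d(t_1).
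\]
Also $\|1_{|D|>L}(V-U)\|_2\lesssim L^{-s}$. We integrate the projection of \eqref{eq:UV} to $|\xi|\le L$, use $\|w\|_2\sim\|V-U\|_2$, and let $K\to\infty$. The result is
\[
d(t_1)\lesssim d(t_0)+Ld(0)+L^{-s}+|J|^{1/3}d(t_1).
\]
For short $J$ the last term is absorbed. Finitely many steps give $d(T)\lesssim Ld(0)+L^{-s}$, and optimizing in $L$ gives $d(T)\lesssim d(0)^{s/(1+s)}$.

Now let smooth data converge to $u_0$ in $H^s$. The solutions form a Cauchy sequence in $C([0,T];L^2)$. Their high frequencies are uniformly small in $H^s$, by \eqref{eq:tail} and $s<1/2$. So they converge in $C([0,T];H^s)$ to a limit that depends only on $u_0$. They are bounded in $L^6$, hence converge in $L^3$, and the limit solves the equation. It inherits \eqref{eq:growth}, \eqref{eq:holder} and \eqref{eq:tail}, so the same argument proves continuity.

Finally, we undo the translation by $6\sigma t\|u_0\|_2^2$. This preserves continuity. It also preserves \eqref{eq:holder}, since $\|u(\cdot+a)-u\|_2\lesssim|a|^s\|u\|_{H^s}$.
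\end{proof}

\section{Short-time Strichartz and trilinear estimates}\label{sec:tri}
For $|J|\le1/N$ and $\varepsilon>0$ we have
\begin{equation}\label{eq:dec}
\|e^{itf(D)}P_N\phi\|_{L^6_J}\lesssim_\varepsilon N^{-1/6+\varepsilon}\|\phi\|_2 .
\end{equation}
This is trivial for bounded $N$. For large $N$, the points $(\xi/N,f(\xi)/N^3)$ with $|\xi|\sim N$ are $1/N$-separated and lie on curves with uniformly bounded $C^3$-norm and curvature $\sim1$. By the discrete restriction theorem of Bourgain and Demeter \cite[Theorem 2.2]{BD}, the $L^6$ average of an exponential sum with these frequencies over a square of side $N^2$ is at most $C_\varepsilon N^\varepsilon$ times the $\ell^2$-norm of its coefficients. Rescaling and periodicity in $x$ give \eqref{eq:dec}. See \cite{S2,S3} for this use of decoupling.

\begin{lemma}\label{lem:KT}
Let $\partial_t\phi=if(D)\phi+F$ on $J$, where $|J|\le1$, and let $\delta>0$. Then
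\[
\|P_N\phi\|_{L^6_J}\lesssim_\delta N^\delta\|P_N\phi\|_{L^\infty_JL^2}+N^{-1-\delta}\|P_NF\|_{L^1_JL^2}.
\]
\end{lemma}
\begin{proof}
Split $J$ into $O(N^{1+3\delta})$ intervals of length at most $1/N$, each carrying at most the fraction $N^{-1-3\delta}$ of $\|P_NF\|_{L^1_JL^2}$. On each of them apply Duhamel's formula and \eqref{eq:dec} with $\varepsilon=\delta/2$. Then sum the sixth powers.
\end{proof}

\begin{lemma}\label{lem:L6}
Let $u$ be a smooth solution of \eqref{eq:ren} on $[0,T]$, and put $\Lambda=1+\sup_t\|u\|_{H^{s/10}}$. Then, with a constant independent of $T$,
\[
\sup_NN^{s/40}\|P_Nu\|_{L^6_{[0,T]}}\lesssim\big((1+T)\Lambda^{10}\big)^{1/6}.
\]
\end{lemma}
\begin{proof}
Let $Z(J)$ be the left-hand side on an interval $J$. Then $\|u\|_{L^6_J}\lesssim Z(J)$, and $\|\cC(u)\|_2\lesssim\|u\|_6^3$. Lemma \ref{lem:KT} with $\delta=s/20$ gives $Z(J)\lesssim\Lambda+|J|^{1/2}Z(J)^3$. By continuity, $Z(J)\lesssim\Lambda$ if $|J|\le c\Lambda^{-4}$. Now sum over such intervals.
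\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
By subdividing we may assume that $|J|$ is small. Put
\[
d=\|w\|_{L^\infty_JL^2},\qquad d^*=d+|J|^{1/2}\|\cC(u)-\cC(v)\|_{L^2_J}.
\]
If $m$ is bounded, then $\cT[(\iota-1)m]$ is bounded from $(L^2)^3$ to $L^2$. So it suffices to show
\begin{equation}\label{eq:goal}
\|\cT[m](u_1,u_2,w)\|_{L^2_J}\lesssim d^*\qquad\text{for }u_1,u_2\in\{u,v\},\ m\in\{1,m_{\ell_0}\}.
\end{equation}
Indeed, the case $m=1$ then gives $d^*\lesssim d$ for small $|J|$.

Decompose $w=\sum P_Nw$, and let $L\sim N^{1/10}$. Lemma \ref{lem:KT} gives $\|P_Nw\|_{L^6_J}\lesssim_\delta N^\delta d^*$. Consider first the terms in which $u_1$ or $u_2$ has frequency above $L$. By Lemmas \ref{lem:symbols}(a) and \ref{lem:L6} they contribute $O(N^{\delta}L^{-s/80}d^*)$, which is summable in $N$ for small $\delta$.

In the remaining terms we may assume that $N$ is large, since bounded $N$ are handled by Bernstein's inequality. By Lemma \ref{lem:symbols}(c), up to a summable error $O(L^2N^{-1}d)$ they equal $Q_N\phi_N$, where
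\[
Q_N=P_{\le L}u_1\cdot P_{\le L}u_2,\qquad\phi_N=m^0(D)P_Nw,
\]
and $m^0$ is bounded. These products have frequency $\sim N$ and are almost orthogonal. With $W=Q_N^2$,
\[
\|Q_N\phi_N\|_{L^2_J}^2=\int_J\sum_{k,\xi}\hat W(k)\hat\phi_N(\xi)\overline{\hat\phi_N(\xi+k)}\,dt .
\]
Summed over $N$, the terms with $k=0$ are at most $C\|u_1\|_{L^4_J}^2\|u_2\|_{L^4_J}^2d^2\lesssim d^2$. For $k\ne0$ we have $|k|\lesssim L$, so $|f(\xi+k)-f(\xi)|\gtrsim N^2$. We integrate by parts in time. The equations give
\[
\|\hat W\|_{L^\infty_J\ell^1}\lesssim L^2,\qquad\|\partial_t\hat W\|_{L^1_J\ell^1}\lesssim L^5,\qquad\|(\partial_t-if(D))\phi_N\|_{L^1_JL^2}\lesssim Nd^*.
\]
So these terms are $O(N^{-2}(L^2N+L^5)(d^*)^2)=O(N^{-4/5}(d^*)^2)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Energy estimates}\label{sec:energy}
\begin{proof}[Proof of Proposition \ref{prop:apriori}]
The energy method gives local smooth solutions, which persist while $\|u\|_{H^2}$ stays bounded. Mass and energy control $\|u\|_{H^1}$ by the Gagliardo--Nirenberg inequality. The mKdV equation conserves a functional $\int u_{xx}^2+c_1u^2u_x^2+c_2u^6$. Along \eqref{eq:ren}, this functional changes only through the term $i\ell(D)u$, which preserves its quadratic part. The remaining terms are $O(1+\|u\|_{H^2}^2)$, given the $H^1$ bound. By Gronwall's lemma the solution is global.

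In the rest of the proof, constants depend on $R_0$ but not on $T$. Let $N$ be large and $h(\xi)=\xi\chi_N(\xi)$. Then
\begin{equation}\label{eq:Mh}
M_h=0\ \text{ if }\kmax\ll N,\qquad|M_h|\lesssim\jb{\kmax}^{-2}.
\end{equation}
For $\kmax\lesssim N$ this follows from the support and size of $h'''$. Let $\kmax\gg N$. If $\kmed\ll\kmax$, then $M_h=0$ by \eqref{eq:M}. Otherwise two integrations give $|M_h|\lesssim\|h'\|_\infty/(\kmax\kmed)$.

By Lemma \ref{lem:symbols}(b), $|M_\ell|\le1/2$ on the support of $M_h$. Symmetrization in the four frequencies gives $\partial_tE_N=i\sigma\int u\,\cT[\Omega_h](u)$. Let $Q=\int u\,\cT[M_h/(1+M_\ell)](u)$. Since $\Omega_fM_h/(1+M_\ell)=\Omega_h$, the quartic terms cancel in
\[
\partial_t(E_N+\sigma Q)=-4i\int\cC(u)\,\cT\Big[\frac{m_h}{1+M_\ell}\Big](u).
\]

By Young's inequality on the Fourier side, a symbol of size $K^{-2}$ supported in $\kmax\sim K$ gives an operator of norm $O(K^{-1})$ from $(L^2)^3$ to $L^2$. By \eqref{eq:Mh} and Lemma \ref{lem:symbols}(b), this applies to $M_h/(1+M_\ell)$ and to $m_hM_\ell/(1+M_\ell)$, with $K\gtrsim N$. Lemma \ref{lem:symbols}(a) gives $\|\cT[m_h](u)\|_2\lesssim N^{-1}\|u\|_6^3$. Altogether,
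\begin{equation}\label{eq:EN}
|E_N(u(t))-E_N(u_0)|\lesssim N^{-1}\big(1+\|u\|_{L^6_{[0,T]}}^6\big)\qquad(0\le t\le T).
\end{equation}
For bounded $N$ this follows from conservation of mass.

Let $y=1+\sup_{[0,T]}\|u\|_{H^s}$. In Lemma \ref{lem:L6} we have $\Lambda^{10}\lesssim y$, by interpolation with the mass. Multiplying \eqref{eq:EN} by $N^{2s}$ and summing gives $y^2\lesssim(1+T)y$. This proves \eqref{eq:growth}. The other claims now follow from Lemma \ref{lem:L6} and \eqref{eq:EN}.
\end{proof}

\section{The integrable model}\label{sec:model}
We prove Proposition \ref{prop:model}. Fix $\kappa_0\ge10N_0$, large in terms of $R$. For $\kappa:=|\Im\zeta|\ge\kappa_0$, let $\lambda(\zeta)$ be the solution of $p(\lambda)=\zeta$ near $\zeta$, and put
\begin{equation}\label{eq:B}
B(\zeta)=A(\lambda(\zeta))=\frac{\lambda(\zeta)-\zeta}2,\qquad G=\nabla_rB=\frac{g}{1-2\partial_\lambda A}\Big|_{\lambda=\lambda(\zeta)}.
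\end{equation}
The functional $B(\zeta)$ commutes with the actions. We evaluate $G$ at $(q,r)=(u,\sigma u)$ and write $G=G_1+G_3+G_5$, where $G_1$ is linear, $G_3$ is cubic, and $G_5$ is the rest.

\subsection{The vector field}
\begin{lemma}\label{lem:G}
Let $h(\xi)=(\zeta-\xi)^{-1}$. Then $G_1=h(D)u$, and $G_3$ has the symbol
\begin{equation}\label{eq:G3}
\sigma(1-1_{k_1=0}-1_{k_3=0})\,\frac14\int_{[-1,1]^2}h''\Big(\frac{k_2+t_1k_1+t_3k_3}2\Big)dt .
\end{equation}
For smooth $u,v\in\cB_{2R}$,
\begin{equation}\label{eq:G5}
\|(\zeta-D)(G_5(u)-G_5(v))\|_2\lesssim\kappa^{-10/3}(\|u\|_6+\|v\|_6)^4\|u-v\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Up to terms of degree five, $G=g+2\partial_\zeta(Ag)$. The cubic part of $g$ is $R_+(r(R_+q)^2)+(R_+q)^2R_-r$. If $\xi_2$ is the frequency of $r$, its symbol is
\[
h(\xi_1)h(\xi_3)\big(h(\xi)+h(-\xi_2)\big)=\frac{h(\xi)+h(-\xi_2)-h(\xi_1)-h(\xi_3)}{k_1k_3}.
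\]
This is the average of $h''$ in \eqref{eq:G3}. For $k_3=0$ it equals $-\partial_\zeta(h(\xi_1)h(\xi_3))$, and similarly for $k_1=0$. So $2\partial_\zeta(Ag)$ supplies the two indicator terms.

For complex $u$ let $\epsilon(u)=\min(\kappa^{-1/2}\|u\|_2,\kappa^{-5/6}\|u\|_6)$. For $|\lambda-\zeta|\le\kappa/2$ the kernels of $R_\pm$ are $O(e^{-\kappa|x|/2})$ on $[-\pi,\pi]$. The inequalities of Young and H\"older give
\[
\|R_\pm(u\phi)\|_\infty\lesssim\epsilon(u)\|\phi\|_\infty,\qquad\|uR_\pm\phi\|_2\lesssim\epsilon(u)\|\phi\|_2 .
\]
Suppose that $\epsilon(u)\le c$, with $c$ small. Then \eqref{eq:ric} is solvable with $\|\beta\|_\infty+\|\tilde\beta\|_\infty\lesssim\epsilon(u)$. Also $\|u\|_2\le\kappa\epsilon(u)$, so $|A|\lesssim\kappa\epsilon(u)^2$, and \eqref{eq:B} makes sense.

Let a dot denote the derivative in a direction $w$. From
\[
\dot\beta=R_+(w+\sigma w\beta^2+2\sigma u\beta\dot\beta)
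\]
we get $\|u\dot\beta\|_2\lesssim\|w\|_2$, and likewise for $\tilde\beta$. Then \eqref{eq:g} gives
\[
\|(\zeta-D)g\|_2\lesssim\|u\|_2\lesssim\kappa,\qquad\|(\zeta-D)\dot g\|_2\lesssim\|w\|_2,\qquad|\dot A|\lesssim\|w\|_2 .
\]
Each derivative in $\lambda$ gains $\kappa^{-1}$ by Cauchy's estimate. So \eqref{eq:B} yields $\|(\zeta-D)\dot G\|_2\lesssim\|w\|_2$.

The function $\alpha\mapsto dG(\alpha u)[w]$ is even and holomorphic for $|\alpha|<c/\epsilon(u)$. On $\cB_{2R}$ we have $\epsilon(u)\le c/2$, so the Schwarz lemma gives $\|(\zeta-D)\dot G_5\|_2\lesssim\epsilon(u)^4\|w\|_2$. Integrating from $v$ to $u$ proves \eqref{eq:G5}.
\end{proof}

Next we write $f$ as a superposition of resolvents. For $\ell_N=\chi_N\ell$ take the almost analytic extension
\[
\tilde\ell_N(x+iy)=\chi_1(y/N)\sum_{j\le21}\ell_N^{(j)}(x)\frac{(iy)^j}{j!}.
\]
It is supported in $|\zeta|\lesssim N$, and $|\bar\partial\tilde\ell_N|\lesssim N(|y|/N)^{21}$. Let $\nu_N$ be the restriction of $-\pi^{-1}\bar\partial\tilde\ell_N\,dx\,dy$ to $|y|\ge\kappa_0$. By the Cauchy--Pompeiu formula, for real $\xi$,
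\[
\ell_N(\xi)=\int\frac{d\nu_N(\zeta)}{\zeta-\xi}+e_N(\xi),\qquad|e_N^{(j)}(\xi)|\lesssim N^{-10}\jb\xi^{-1-j}\quad(j\le4).
\]
Moreover,
\begin{equation}\label{eq:nu}
\int|\Im\zeta|^{-j}d|\nu_N|\lesssim N^{3-j}\qquad(0\le j\le5).
\end{equation}
The $e_N$ are real and odd. Put $e=\sum_Ne_N$ and $\ell_0=\ell-e\in\cS$. For $K\ge2\kappa_0$ define
\[
\nu^K=\sum_{N\le K}\nu_N-\frac{K^4}4\sum_{\zeta^4=-K^4}\delta_\zeta,\qquad H_K=\int B\,d\nu^K,\qquad h_K(\xi)=\int\frac{d\nu^K(\zeta)}{\zeta-\xi}.
\]
The measure $\nu^K$ is symmetric under conjugation, so $H_K$ is real. The point masses contribute $K^4\xi^3/(K^4+\xi^4)$ to $h_K$. Thus $h_K$ is odd and tends to $\xi^3+\ell_0$, together with its first two derivatives, pointwise on $\R$. By \eqref{eq:nu}, $h_K'''$ is bounded for $|\Im\xi|\le\kappa_0/2$, uniformly in $K$. Since $h_K'(0)=O(1)$, in this strip
\begin{equation}\label{eq:hK}
|h_K^{(j)}(\xi)|\lesssim\jb\xi^{3-j}\qquad(0\le j\le3).
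\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:model}\textup{(a), (b)}]
Integrate Lemma \ref{lem:G} against $\nu^K$. For odd $h$ the integral in \eqref{eq:G3} vanishes when $k_2=0$. So we may replace the prefactor by $\sigma\iota$ and symmetrize:
\[
X_{H_K}(u)=ih_K(D)u+i\sigma\cT[\iota m_{h_K}](u)+i\int G_5\,d\nu^K .
\]
By \eqref{eq:hK} and $m_{\xi^3}=2\xi$, the first two terms converge to
\[
i(f-e)(D)u+2\sigma\partial_x\cC(u)+i\sigma\cM(u).
\]
By \eqref{eq:G5}, the point masses contribute $O(K^{4-13/3}\|u\|_6^4)$ in $L^2$ to the last term, which tends to zero. So (a) holds with
\[
\cG(u)=-ie(D)u+i\sum_N\int G_5\,d\nu_N .
\]
We have $\jb\xi\lesssim|\zeta|\kappa^{-1}|\zeta-\xi|$. By \eqref{eq:G5} and \eqref{eq:nu}, the $N$th summand satisfies the bound in (b) with constant $O(N^{-1/3})$. This gives convergence of the series, and (b).
\end{proof}

\subsection{The frequencies}
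Let $(q,r)\in\cB_{2R}\times\cB_{2R}$. In this subsection $m$ is an integer with $|m|>N_0$, unless stated otherwise, and $y=\lambda-m$. We measure functions on $\Gamma_m$ in the Banach algebra of Laurent series with norm $\|\sum c_jy^j\|=\sum|c_j|4^{-j}$. Let $\Pi_-$ be the projection to negative powers. Write $A=A_m+A_m^+$ with $A_m=\Pi_-A$. Since $A\to0$ at infinity, Cauchy's formula gives
\begin{equation}\label{eq:Aplus}
A_m^+=a_m+\sum_{k\ne m}A_k .
\end{equation}
Here $a_m$ is the restriction to $\Gamma_m$ of the Cauchy integral of $A$ over $\Gamma_0$. On $\Gamma_m$, the function $A_k$ has norm at most $\|A_k\|/|m-k|$. Put $\|a\|=\sup_m|m|\|a_m\|/N_0$. By Lemma \ref{lem:I}, \eqref{eq:eta} and $|A|\lesssim|\lambda|^{-s}$,
\begin{equation}\label{eq:small}
\|I\|_{\ell^1}+\|a\|\lesssim N_0^{-s}\log N_0,
\end{equation}
with a constant independent of $N_0$.

On $\Gamma_m$, and hence inside it, $(-1)^m\Delta$ has positive real part. The function $\arccos^2$ is holomorphic in the right half-plane. So $(p-m)^2=(y-2A)^2$ extends holomorphically to the disc. Applying $\Pi_-$ gives
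\begin{equation}\label{eq:fix}
yA_m=I_m+\Pi_-(A_m^2+2A_mA_m^+).
\end{equation}
As $A$ is small, this implies $\|A_m\|\lesssim|I_m|$.

Now regard $(I,a)$ as independent variables in a ball $\|I\|_{\ell^1}+\|a\|<c$, where $c$ is a small absolute constant. The system \eqref{eq:Aplus}, \eqref{eq:fix} is a contraction for $(A_m)$ in $\ell^1$. Its solution is holomorphic in $(I,a)$, satisfies $\|A_m\|\lesssim|I_m|$, and has $\Pi_-(y-2A)^2=0$. By \eqref{eq:small} and our choice of $N_0$, the actual values of $(I,a)$ lie in the ball of radius $c/2$, and the actual $A_m$ form this solution. Differentiating the system gives
\[
\|\dot A_m\|\lesssim|\dot I_m|+|I_m|\|\dot A_m^+\|,\qquad\|\dot A_m^+\|\lesssim\|\dot a_m\|+\sum_{k\ne m}\frac{\|\dot A_k\|}{|m-k|}.
\]
We iterate these inequalities, using that $\|I\|_{\ell^1}$ is small and that $\jb{m-j}\lesssim\jb{m-k}\jb{k-j}$ for every integer $j$. With $\partial_j=\partial/\partial I_j$, we obtain
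\begin{equation}\label{eq:dA}
\|\partial_jA_m\|\lesssim\delta_{jm}+\frac{|I_m|}{\jb{m-j}},\qquad\|\partial_aA_m\|\lesssim\frac{|I_m|}{|m|}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:model}\textup{(c)}]
The function $\log\frac{\zeta-p(\lambda)}{\zeta-\lambda}$ is holomorphic outside the contours $\Gamma_m$, $\Gamma_0$ and $|\lambda-\zeta|=1$, and it is $o(1/|\lambda|)$ at infinity. Its integral over the last circle is $-2\pi i(\lambda(\zeta)-\zeta)$. Therefore
\[
B(\zeta)=\frac1{4\pi i}\sum_m\oint_{\Gamma_m}\log\frac{\zeta-p}{\zeta-\lambda}\,d\lambda,\qquad H_K=-\frac1{4\pi i}\sum_m\oint_{\Gamma_m}\varphi(p)\,d\lambda,
\]
where $\varphi'=h_K$ and the sums include $m=0$. Call the term with $m=0$ in the second sum $H^0$. By \eqref{eq:hK} it is holomorphic and bounded on $\cU$, uniformly in $K$.

For $|m|>N_0$, the even powers of $p-m$ integrate to zero. Thus $H_K=H^0+\cH(I,a)$, where
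\[
\cH=\sum_m\big(h_K(m)I_m+S_m\big),\qquad S_m=-\frac1{4\pi i}\oint_{\Gamma_m}\varphi_m(y-2A)\,dy,
\]
and $\varphi_m(y)=\frac12(\varphi(m+y)-\varphi(m-y))-h_K(m)y$. The derivative $\varphi_m'$ is even, and $O(|m|)$ on the unit disc by \eqref{eq:hK}. Hence $\varphi_m'(y-2A)$ has no negative powers, and
\[
\dot S_m=\frac1{2\pi i}\oint_{\Gamma_m}\varphi_m'(y-2A)\,\dot A_m\,dy .
\]
By \eqref{eq:dA},
\begin{equation}\label{eq:dS}
|\partial_jS_m|\lesssim|m|\Big(\delta_{jm}+\frac{|I_m|}{\jb{m-j}}\Big),\qquad\|\partial_aS_m\|\lesssim|I_m| .
\end{equation}

The chain rule gives $X_{H_K}=X_\omega+Y$, with
\[
\omega_n=\partial_n\cH,\qquad Y=i\nabla_rH^0+i\,\partial_a\cH\cdot\nabla_ra .
\]
For $r=\sigma\bar q$ all Laurent coefficients above are real, so $\omega_n$ is real. For fixed $K$ the function $h_K$ is bounded in the strip. So $\cH$ is bounded and holomorphic, and $\omega\in\ell^\infty$ is continuous in $q$.

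By \eqref{eq:dS}, $\partial_a\cH$ is bounded uniformly in $K$. By Cauchy's estimate it is Lipschitz in $(I,a)$ on the ball of radius $c/2$, and $\|\partial_a\omega_n\|\lesssim1$ there. The map $q\mapsto I$ is Lipschitz in the $L^2$-norm by Lemma \ref{lem:I}. The map $(q,r)\mapsto a$ is bounded and holomorphic on $\cU$. Hence $Y$ is bounded and Lipschitz.

Finally, apply Cauchy's estimate to \eqref{eq:dS} in the variable $I_n$, and also with $n$ and $j$ exchanged. This gives
\[
|\partial_n\partial_jS_m|\lesssim\begin{cases}|m||I_m|\big(\jb{m-n}+\jb{m-j}\big)^{-1},&m\notin\{n,j\},\\ |m|\jb{n-j}^{-1},&m\in\{n,j\}.\end{cases}
\]
Summing in $m$ yields $|\partial_j\omega_n|\lesssim1+|n|\jb{n-j}^{-1}$. Integrating along the segment between the two values of $(I,a)$ completes the proof.
\end{proof}

\section{Almost conservation of the actions}\label{sec:actions}
\begin{proof}[Proof of Proposition \ref{prop:actions}]
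For bounded $n$ the claim follows from Lemma \ref{lem:I}. So let $|n|$ be large, and put $\delta=s/4$.

\emph{Step 1: the change of variables.} Let $b=\ell_0''/3$. If exactly one $k_i$ vanishes, then $\iota=0$. If two vanish, then $m_{\ell_0}=b(\xi)$ by Lemma \ref{lem:symbols}(b). Therefore
\[
\cM(u)=b(D)\cC(u)+\cM'(u),\qquad\cM'(u)=\cT\big[1_{k_1k_2k_3\ne0}(m_{\ell_0}-b(\xi))\big](u).
\]
The first term is removed at frequency $n$ by a constant factor, and the second by a normal form. Define $\mu>0$ and $\tau$ by
\[
\mu^2=\Big(1+\frac{b(n)}{2n}\Big)^{-1},\qquad\tau=-\sigma\mu^2\,1_{k_1k_2k_3\ne0}\,1_{|\xi|\ge|n|/2}\,\frac{m_{\ell_0}-b(\xi)}{\Omega_f}.
\]
On the support of $\tau$ we have $\kmax\gtrsim|n|$, so $|\Omega_f|\sim|k_1k_2k_3|$. By Lemma \ref{lem:symbols}(b),
\[
|\tau|\lesssim\kmax^{-2}\,k_{\min}^{-1}.
\]
The weight $|k_3|^{-1-\delta}$ is summable, and $\||\hat\phi_1|*|\hat\phi_2|\|_{\ell^\infty}\le\|\phi_1\|_2\|\phi_2\|_2$. The same holds for $k_1$ and $k_2$. So for $\alpha,\alpha'\ge0$ with $\alpha+\alpha'\le1$,
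\begin{equation}\label{eq:tau}
\|\cT[\tau](\phi_1,\phi_2,\phi_3)\|_{H^\alpha}\lesssim|n|^{\alpha+\alpha'+\delta-2}\|\phi_1\|_{H^{-\alpha'}}\|\phi_2\|_2\|\phi_3\|_2 .
\end{equation}
Put
\[
z_u=\cT[\tau](u),\qquad\tilde u=u+z_u,\qquad\rho_u=\mu\tilde u .
\]
These functions are real and smooth. By \eqref{eq:tau} with $\alpha=0$ and $\alpha=3/4$,
\begin{equation}\label{eq:z}
\|z_u-z_v\|_2\lesssim|n|^{\delta-2}\|w\|_2,\qquad\|\hat z_u-\hat z_v\|_{\ell^1}\lesssim|n|^{-1}\|w\|_2 .
\end{equation}
Here and below, the case $v=0$ gives the corresponding bounds for a single solution. Also $\rho_u\in\cB_{2R}$.

Since $\mu=1+O(1/|n|)$, the map $u\mapsto\rho_u-u$ has size and Lipschitz constant $O(1/|n|)$ in $L^2$. By \eqref{eq:dI},
\begin{equation}\label{eq:bdry}
\big|\big(I_n(\rho_u)-I_n(u)\big)-\big(I_n(\rho_v)-I_n(v)\big)\big|\lesssim|n|^{-1}\|w\|_2 .
\end{equation}

\emph{Step 2: the equation for $\rho_u$.} By \eqref{eq:ren},
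\[
\partial_tz_u=if(D)z_u-i\cT[\Omega_f\tau](u)+6\sigma\cT[\tau](\partial_x\cC(u),u,u).
\]
Note that $2(1-\mu^2)=\mu^2b(n)/n$. Comparing with the field $X$ of Proposition \ref{prop:model}, we find $\partial_t\rho_u=X(\rho_u)+\mu\sum_{j=1}^6F_j(u)$, where
\begin{align*}
F_1&=i\sigma\mu^2\Big(\frac{b(n)}nD-b(D)\Big)\cC(u),&F_2&=-i\sigma\mu^21_{|D|<|n|/2}\cM'(u),\\
F_3&=2\sigma\mu^2\partial_x\big(\cC(u)-\cC(\tilde u)\big),&F_4&=i\sigma\mu^2\big(\cM(u)-\cM(\tilde u)\big),\\
F_5&=6\sigma\cT[\tau](\partial_x\cC(u),u,u),&F_6&=-\mu^{-1}\cG(\rho_u).
\end{align*}
We claim that, for $J=[0,t]$ and every $j$,
\begin{equation}\label{eq:F}
\|F_j(u)-F_j(v)\|_{L^1_JW_n}\lesssim|n|^{\delta-1}d(t).
\end{equation}

The claim implies the proposition. Indeed, $dI_n(\rho_u)[X(\rho_u)]=0$, because $X$ is a limit of fields that preserve $I_n$. Hence
\[
\partial_tI_n(\rho_u)=\mu\sum_jdI_n(\rho_u)[F_j(u)].
\]
By \eqref{eq:dI} and \eqref{eq:F}, the difference $I_n(\rho_u)-I_n(\rho_v)$ changes by $O(|n|^{\delta-1}d(t))$ on $J$. It remains to apply \eqref{eq:bdry} at both ends of $J$.

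\emph{Step 3: proof of \eqref{eq:F}.} The symbol $b(n)\xi/n-b(\xi)$ is $O(|\xi-n|/|n|)$. On $|\xi|<|n|/2$, the weight of $W_n$ is $O(1/|n|)$. So for $F_1$ and $F_2$ the claim follows from Proposition \ref{prop:tri}. For $F_5$ it follows from Proposition \ref{prop:tri} and \eqref{eq:tau} with $\alpha=0$, $\alpha'=1$. For $F_6$ we use $\|\phi\|_{W_n}\lesssim|n|^{-1}\|\phi\|_{H^1}$, Proposition \ref{prop:model}(b), and $\|\rho_u\|_6\lesssim1+\|u\|_6$.

Each term of $F_4$ contains a factor $z_u$, and the symbol of $\cM$ is bounded. We use $\|\phi\|_{W_n}\lesssim\|\hat\phi\|_{\ell^\infty}$. We estimate that factor in $\ell^1$ by \eqref{eq:z}, and the other two in $\ell^2$. This gives $O(|n|^{-1}\|w\|_2)$.

For $F_3$ we use
\[
\|\partial_x\phi\|_{W_n}\lesssim|n|\|\phi\|_1+\|\phi\|_2,
\]
which follows by separating $|\xi|\le2|n|$ from $|\xi|>2|n|$. By \eqref{eq:z}, multiplication by $z_u$ maps $L^2$ to $L^1$ with norm $O(|n|^{\delta-2})$, and $L^2$ to $L^2$ with norm $O(|n|^{-1})$. For $z_u-z_v$ these bounds hold with an extra factor $\|w\|_2$. Now
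\[
\cC(\tilde u)-\cC(u)=(3u^2+3uz_u+z_u^2)z_u-3\big(\|\tilde u\|_2^2\tilde u-\|u\|_2^2u\big).
\]
The last term has size and Lipschitz constant $O(|n|^{\delta-2})$ in $L^2$. The factor multiplying $z_u$ is bounded in $L^2_J$. So it suffices to show that this factor changes by $O(d(t))$ in $L^2_J$ when $u$ is replaced by $v$. For $uz_u$ and $z_u^2$ this follows from \eqref{eq:z}. For $u^2$ it follows from the pointwise inequality
\[
(u^2-v^2)^2\le\tfrac43(u^3-v^3)(u-v)
\]
and Proposition \ref{prop:tri}. This proves \eqref{eq:F}.
\end{proof}

\section{Related models}\label{sec:related}
\begin{corollary}
Theorem \ref{thm:main} remains true if $c\,u\partial_xu$, with $c\in\R$, is added to the right-hand side of \eqref{eq:main}.
\end{corollary}
\begin{proof}
The function $u+\sigma c/12$ solves \eqref{eq:main} with $\ell$ changed by a multiple of $\xi$.
\end{proof}

This covers the KdV--mKdV equation considered in \cite{S1}, together with all its dispersive perturbations of order at most two. Two other models in \cite{S1} are not covered: the equation whose leading dispersion is $\xi|\xi|^{a-1}$ with $a\ne3$, and the coupled mKdV system. For the former, the difference from the integrable model has positive order, and the bound \eqref{eq:R} is no longer available.

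\end{document}
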